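\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\ep{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}

\title{On Mutually Maximally Entangled States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We consider the problem of finding a pure state which is maximally entangled for each of $r$ given identifications of a Hilbert space with $\C^K\otimes\C^d$. For two identifications, earlier existence results come from Floer theory and require $d$ to satisfy a prime-power condition. We show that such a state exists whenever $4d\geq(3K-1)(K+1)$, with no arithmetic hypothesis. For arbitrary $r$ we settle the problem for large $d$. If $r\leq 2$ or $(K,r)=(2,3)$ then such a state always exists once $d$ is large enough. In every other case there are counterexamples for every $d$. The positive result extends to subsystems of unequal dimensions which form a Dynkin diagram. The conjecture that two identifications with $K=d$ always admit such a state remains open when $d$ is not a prime power.
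\end{abstract}

\maketitle

\section{Introduction}

Whether a pure quantum state is entangled depends on how its Hilbert space is split as a tensor product, and it is natural to ask whether a single state can be maximally entangled for several splittings at once. To be precise, by a \emph{subsystem of dimension $K\geq 2$} of $\C^N$ we mean a unital $*$-subalgebra $\A\subset M_N(\C)$ which is isomorphic to $M_K(\C)$. Then $N=Kd$ for some $d$, and $\A$ is unitarily conjugate to the algebra $M_K(\C)\otimes 1$ acting on $\C^K\otimes\C^d$. Write $\A^{sa}$ for the Hermitian elements of $\A$, and $\A^0\subset\A^{sa}$ for those of trace zero. A unit vector $\psi$ is \emph{maximally entangled for $\A$} if
\[ \langle\psi,x\psi\rangle=0\quad\mbox{for all }x\in\A^0, \]
that is, if its reduced state on $\C^K$ is $\frac1K I$. Such vectors exist exactly when $K\leq d$. A vector which is maximally entangled for each of the subsystems $\A_1,\ldots,\A_r$ is called \emph{mutually maximally entangled}. No commutation relation between the $\A_s$ is assumed.

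The notion is due to Pucha\l a, Rudnicki, Chabuda, Paraniak and \.Zyczkowski \cite{PRCPZ}, who conjectured that such a vector always exists when $r=2$ and $K=d$. Equivalently, every unitary operator on $\C^d\otimes\C^d$ should send some maximally entangled state to a maximally entangled state; the conjecture appears in this form in \cite{BRRL}. This is a question about symplectic intersections. The maximally entangled states form the zero level of the moment map for the action of $SU(K)$ on $\C P^{N-1}$, which for $K=d$ is a monotone Lagrangian copy of $PU(d)$. When $d$ is a power of a prime $p$ this Lagrangian has nonzero Floer cohomology in characteristic $p$, by work of Iriyeh \cite{Ir} in special cases and of Evans and Lekili \cite{EL} in general. Sawicki, Bor\'owka and \.Zyczkowski \cite{SBZ} recently deduced the conjecture for these $d$. For $K<d$ the zero level is a projective Stiefel manifold, whose Floer theory was studied by Smith \cite{Sm}; there too the outcome is governed by the prime powers dividing $d$.

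These methods leave two questions open. The first is whether mutually maximally entangled states exist without an arithmetic hypothesis. The second is what happens for three or more subsystems, where nondisplaceability gives no information. We answer both when $d$ is large compared with $K$.

\subsection{Results for two subsystems}

Identify $\C^K\otimes\C^d$ with the space of $d\times K$ matrices, so that the maximally entangled states are the multiples of matrices with orthonormal columns. A unitary operator on this space extends to one on $d\times d$ matrices by acting trivially on the last $d-K$ columns. Hence the conjecture of \cite{PRCPZ} in dimension $d$ would imply the existence of mutually maximally entangled states for any two subsystems of any dimension $K\leq d$ in $\C^{Kd}$. We prove this consequence in the following range.

\begin{theorem}\label{two}
Suppose that $4d\geq(3K-1)(K+1)$. Then every unitary operator on $\C^K\otimes\C^d$ sends some maximally entangled state to a maximally entangled state.

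More generally, let $\A,\B$ be subsystems of dimension $K$ of $\C^{Kd}$, and let $c\geq 0$ be an integer with $4(d-c)\geq(3K-1)(K+1)$. Then every complex subspace of codimension $c$ contains a unit vector which is maximally entangled for both $\A$ and $\B$.
\end{theorem}

For example, if $d=210$ then the theorem applies to all $K\leq 16$, although no prime power larger than $7$ divides $d$. For fixed $K$ the range of $c$ is optimal up to an additive constant: the kernel of a minimal projection of $\A$ has codimension $d$ and contains no vector that is maximally entangled for $\A$.

We emphasize that Theorem \ref{two} does not reach the case $K=d$, and so does not prove the conjecture of \cite{PRCPZ} itself.

\subsection{Results for more than two subsystems}

Being maximally entangled for $r$ subsystems of dimension $K$ amounts to $r(K^2-1)$ real equations on a manifold of dimension $2Kd-2$. One might therefore expect solutions for any fixed $K$ and $r$ as soon as $d$ is large. Our main result shows that, beyond Theorem \ref{two}, this expectation is correct in exactly one case.

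\begin{theorem}\label{main}
Let $K\geq 2$ and $r\geq 2$.
\begin{itemize}
\item[(i)] Suppose that $r=2$ and $4d\geq(3K-1)(K+1)$, or that $(K,r)=(2,3)$ and $d\geq 11$. Then any $r$ subsystems of dimension $K$ of $\C^{Kd}$ admit a mutually maximally entangled state.
\item[(ii)] Suppose that $K\geq 3$ and $r\geq 3$, or that $K=2$ and $r\geq 4$. Then for \textbf{every} $d$ there are $r$ subsystems of dimension $K$ of $\C^{Kd}$ which admit no mutually maximally entangled state.
\end{itemize}
\end{theorem}

The pairs in (ii) are those for which
\[ (K-1)(rK-2K-2)>0. \]
The left-hand side is the expected dimension of the symplectic reduction at zero of a product of $r$ generic coadjoint orbits of $SU(K)$, and this is how it enters the proof. Theorem \ref{main} is proven in three parts, as Propositions \ref{twoprop}, \ref{qubits} and \ref{counter}.

The exceptional pair $(2,3)$ belongs to a familiar list, which appears when the subsystems are allowed to have different dimensions.

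\begin{theorem}\label{dynkin}
Let $K_1,\ldots,K_r\geq 2$ satisfy $\sum_s(1-1/K_s)<2$. Thus either $r\leq 2$, or $r=3$ and up to order the $K_s$ are $(2,2,L)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Then there is $N_0$, depending only on the $K_s$, such that for $N\geq N_0$ any subsystems of $\C^N$ of dimensions $K_1,\ldots,K_r$ admit a mutually maximally entangled state.
\end{theorem}

When all of the $K_s$ are equal, Theorem \ref{main}(ii) shows that the hypothesis of Theorem \ref{dynkin} is also necessary. We do not know whether it is necessary in general.

\subsection{Outline of the paper and additional remarks}

In Section \ref{descent} we study the norm-square of the moment map at a local minimum. This reduces the positive results to showing that every element of $\A_1^0+\cdots+\A_r^0$ has many nonpositive eigenvalues. The principle that a system of quadratic equations is solvable when all of its linear combinations have large index is due to Agrachev \cite{Ag} (see also \cite{AL}). Our second-variation proof of the version that we need is of the kind used for low-rank semidefinite programs in \cite{BVB}.

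Section \ref{sectwo} proves Theorem \ref{two}, obtaining the eigenvalue count from the classical proof of Weyl's inequalities. Section \ref{secdynkin} treats three qubits and then proves Theorem \ref{dynkin}. It combines Gabriel's theorem with the standard method of bounding traces on subspaces in special position with respect to several flags, for which see \cite{Fu}.

Section \ref{seccounter} constructs the examples of Theorem \ref{main}(ii). We arrange the subsystems so that any mutually maximally entangled state would have weight close to $1/d$ on a certain $K$-dimensional subspace, and would also have weight close to zero there.

Unlike the Floer-theoretic arguments, ours use the linearity of the maps relating the subsystems in an essential way. They give no information about displacement by general Hamiltonian diffeomorphisms.

\section{The norm-square of the moment map}\label{descent}

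Fix subsystems $\A_1,\ldots,\A_r$ of $\C^N$, of dimensions $K_1,\ldots,K_r$. For a unit vector $\psi$, let $a_s(\psi)\in\A_s^0$ be the unique element such that
\[ \tr\big(a_s(\psi)x\big)=\langle\psi,x\psi\rangle\qquad\mbox{for all }x\in\A_s^0. \]
Up to normalization, $a_s$ is the moment map for the action of the special unitary group of $\A_s$. Put
\[ \Phi(\psi)=\sum_s\tr\big(a_s(\psi)^2\big),\qquad h(\psi)=\sum_s a_s(\psi). \]
Thus $\psi$ is mutually maximally entangled if and only if $\Phi(\psi)=0$. For any unit vectors $\psi,v$ we have
\begin{equation}\label{pairing}
\langle v,h(\psi)v\rangle=\sum_s\tr\big(a_s(v)a_s(\psi)\big).
\end{equation}

\begin{lemma}\label{second}
Let $E\subset\C^N$ be a subspace, and let $\psi$ be a local minimum of $\Phi$ on the unit sphere of $E$. Suppose that $v\in E$ is a unit vector such that $\langle v,h(\psi)v\rangle\leq 0$ and
\begin{equation}\label{kernel}
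\re\langle v,x\psi\rangle=0\qquad\mbox{for all }x\in\A_1^{sa}+\cdots+\A_r^{sa}.
\end{equation}
Then $\Phi(\psi)=0$.
\end{lemma}

\begin{proof}
Let $\psi_t=(\cos t)\psi+(\sin t)v$ and $\sigma=\sin^2t$. The case $x=1$ of (\ref{kernel}) shows that $\psi_t$ is a unit vector. For $x\in\A_s^0$, (\ref{kernel}) shows that the cross term in $\langle\psi_t,x\psi_t\rangle$ vanishes, so that
\[ a_s(\psi_t)=a_s(\psi)+\sigma\big(a_s(v)-a_s(\psi)\big). \]
By (\ref{pairing}) it follows that
\[ \Phi(\psi_t)=\Phi(\psi)+2\sigma\big(\langle v,h(\psi)v\rangle-\Phi(\psi)\big)+O(\sigma^2). \]
Since $\psi$ is a local minimum, $\Phi(\psi)\leq\langle v,h(\psi)v\rangle\leq 0$.
\end{proof}

For a Hermitian matrix $h$ let $\nu(h)$ denote the number of its nonpositive eigenvalues, counted with multiplicity. This is the largest dimension of a subspace on which $h$ is negative semidefinite. It is also the smallest codimension of a subspace on which $h$ is positive definite.

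\begin{cor}\label{criterion}
Suppose that every $h\in\A_1^0+\cdots+\A_r^0$ satisfies
\[ 2\nu(h)>1+\sum_s(K_s^2-1). \]
Then there is a mutually maximally entangled state.
\end{cor}

\begin{proof}
Let $\psi$ minimize $\Phi$ on the unit sphere of $\C^N$. The matrix $h(\psi)$ is negative semidefinite on a subspace of real dimension $2\nu(h(\psi))$. Condition (\ref{kernel}) consists of at most $1+\sum_s(K_s^2-1)$ real linear equations. So that subspace contains a unit vector obeying (\ref{kernel}), and Lemma \ref{second} applies.
\end{proof}

\section{Two subsystems}\label{sectwo}

If $\A$ is a subsystem of dimension $K$ of $\C^{Kd}$, then each $a\in\A^0$ can be written as
\begin{equation}\label{spectral}
a=\sum_{j=1}^K\lambda_jp_j,\qquad\lambda_1\leq\cdots\leq\lambda_K,\qquad\sum_j\lambda_j=0,
\end{equation}
where the $p_j\in\A$ are mutually orthogonal projections, each of rank $d$.

\begin{lemma}\label{weyl}
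Let $\A,\B$ be subsystems of dimension $K$ of $\C^{Kd}$, and let $a\in\A^0$ and $b\in\B^0$. Then there are $i\in\{1,\ldots,K\}$ and projections $e\in\A$ and $f\in\B$, of ranks $id$ and $(K+1-i)d$ respectively, such that $a+b$ is negative semidefinite on $\ran e\cap\ran f$. This intersection has dimension at least $d$; in particular $\nu(a+b)\geq d$.
\end{lemma}

\begin{proof}
Write $a=\sum\lambda_jp_j$ and $b=\sum\mu_jq_j$ as in (\ref{spectral}). Since $\sum_i(\lambda_i+\mu_{K+1-i})=0$, there is $i$ with $\lambda_i+\mu_{K+1-i}\leq 0$. Put
\[ e=p_1+\cdots+p_i,\qquad f=q_1+\cdots+q_{K+1-i}. \]
A unit vector $v\in\ran e\cap\ran f$ has $\langle v,av\rangle\leq\lambda_i$ and $\langle v,bv\rangle\leq\mu_{K+1-i}$. The intersection has dimension at least $id+(K+1-i)d-Kd=d$.
\end{proof}

Lemma \ref{weyl} and Corollary \ref{criterion} already give a mutually maximally entangled state when $d\geq K^2$. The better bound in Theorem \ref{two} comes from observing that some of the equations (\ref{kernel}) hold automatically on $\ran e\cap\ran f$.

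\begin{prop}\label{twoprop}
Let $\A,\B$ be subsystems of dimension $K$ of $\C^{Kd}$. Let $E\subset\C^{Kd}$ have codimension $c$, where $4(d-c)\geq(3K-1)(K+1)$. Then every local minimum of $\Phi$ on the unit sphere of $E$ is maximally entangled for both $\A$ and $\B$.
\end{prop}

\begin{proof}
Let $\psi$ be a local minimum, and apply Lemma \ref{weyl} to the two summands of $h(\psi)$. Then $h(\psi)$ is negative semidefinite on
\[ F=E\cap\ran e\cap\ran f, \]
which has real dimension at least $2(d-c)$. Consider the real-linear map
\[ \Lambda\colon\A^{sa}\oplus\B^{sa}\to\mathrm{Hom}_{\R}(F,\R),\qquad\Lambda(x,y)(v)=\re\langle v,(x+y)\psi\rangle, \]
whose domain has dimension $2K^2$. Since $(1-e)v=(1-f)v=0$ for $v\in F$, the kernel of $\Lambda$ contains
\[ (1-e)\A^{sa}(1-e)\oplus(1-f)\B^{sa}(1-f). \]
This subspace has dimension $(K-i)^2+(i-1)^2\geq\frac12(K-1)^2$. The kernel also contains $(1,-1)$, which does not lie in this subspace because $e\neq 0$. Therefore
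\[ \operatorname{rank}\Lambda\leq 2K^2-\frac{(K-1)^2}{2}-1=\frac{(3K-1)(K+1)}{2}-1<2(d-c). \]
So some unit vector $v\in F$ is annihilated by every functional in the image of $\Lambda$. This $v$ obeys (\ref{kernel}), and Lemma \ref{second} gives $\Phi(\psi)=0$.
\end{proof}

Since $\Phi$ attains a minimum on the unit sphere of $E$, this proves the second statement of Theorem \ref{two}. The first statement, for a unitary operator $T$, is the case in which $c=0$, $\A=M_K(\C)\otimes 1$ and $\B=T^*\A T$.

\section{Subsystems of Dynkin type}\label{secdynkin}

\subsection{Three qubits}

We begin with the case needed for Theorem \ref{main}, where a direct argument gives an explicit bound.

\begin{prop}\label{qubits}
If $d\geq 11$ then any three subsystems of dimension $2$ of $\C^{2d}$ admit a mutually maximally entangled state.
\end{prop}

\begin{proof}
Let $h=a_1+a_2+a_3$ with $a_s\in\A_s^0$. Each $a_s$ is a real multiple of a Hermitian matrix $u_s$ with $u_s^2=1$ and $\tr u_s=0$. Any product of an odd number of factors from $\{u_1,u_2\}$ reduces to an alternating word of odd length. Such a word is conjugate to $u_1$ or $u_2$, and so has trace zero.

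Thus all odd powers of $a_1+a_2$ have trace zero, so that its spectrum, with multiplicities, is symmetric about $0$. Choose a unitary $J$ with $J(a_1+a_2)J^*=-(a_1+a_2)$. Then
\[ h+JhJ^*=a_3+Ja_3J^*. \]
Lemma \ref{weyl}, applied to $\A_3$ and $J\A_3J^*$, gives $\nu(h+JhJ^*)\geq d$.

On the other hand $h$ is positive definite on a subspace $G$ of codimension $\nu(h)$. Hence $h+JhJ^*$ is positive definite on $G\cap JG$, which has codimension at most $2\nu(h)$. So $2\nu(h)\geq d>10$, and Corollary \ref{criterion} applies.
\end{proof}

\subsection{The general case}

Fix $K_1,\ldots,K_r$. By a \emph{flagged space} we mean a finite-dimensional complex vector space $V$ together with $r$ chains of subspaces
\[ 0=V^s_0\subset V^s_1\subset\cdots\subset V^s_{K_s}=V\qquad(1\leq s\leq r), \]
where the inclusions need not be strict. Its \emph{type} is the vector $\gamma(V)$ with entries $\gamma_{s,j}(V)=\dim(V^s_j/V^s_{j-1})$. Types are additive under direct sums.

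A flagged space is the same thing as a representation, by injective maps, of the star-shaped quiver whose $s$th arm has $K_s-1$ vertices and is oriented toward the center. Direct summands of such a representation again have injective maps. The underlying graph is a Dynkin diagram exactly when $\sum_s(1-1/K_s)<2$. Gabriel's theorem \cite{Ga} states that a quiver whose underlying graph is a Dynkin diagram has only finitely many isomorphism classes of indecomposable representations. So under this hypothesis there are only finitely many indecomposable flagged spaces up to isomorphism (compare \cite{MWZ}).

\begin{prop}\label{linear}
If $\sum_s(1-1/K_s)<2$ then there is $\kappa>0$, depending only on the $K_s$, with the following property. For any subsystems $\A_s$ of $\C^N$ of dimensions $K_s$, and any $h\in\A_1^0+\cdots+\A_r^0$, we have $\nu(h)\geq\kappa N$.
\end{prop}

\begin{proof}
Let $\{V_\alpha\}_{\alpha\in\mathcal I}$ be the finitely many indecomposable flagged spaces. Put $\gamma_\alpha=\gamma(V_\alpha)$ and $n=\max_\alpha\dim V_\alpha$, and let $\delta$ be the vector with entries $\delta_{s,j}=1/K_s$. For $\mathcal J\subset\mathcal I$ let $C_{\mathcal J}$ be the closed cone of nonnegative combinations of the $\gamma_\alpha$ with $\alpha\in\mathcal J$. There are only finitely many such cones, so we may choose $\ep>0$ such that, for all $\mathcal J$,
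\begin{equation}\label{cones}
\operatorname{dist}(\delta,C_{\mathcal J})\leq\ep\sum_{\alpha\in\mathcal I}\|\gamma_\alpha\|\quad\Longrightarrow\quad\delta\in C_{\mathcal J}.
\end{equation}

Now let $h=\sum_sa_s$, and write $a_s=\sum_j\lambda^s_jp^s_j$ as in (\ref{spectral}). The subspaces $F^s_j=\ran(p^s_1+\cdots+p^s_j)$ make $\C^N$ into a flagged space of type $N\delta$. Decompose it as
\[ \C^N\cong\bigoplus_{\alpha\in\mathcal I}V_\alpha\otimes\C^{m_\alpha}; \]
the decomposition need not be orthogonal. Then $\delta=\sum_\alpha(m_\alpha/N)\gamma_\alpha$. By (\ref{cones}) it follows that $\delta\in C_{\mathcal J}$, where $\mathcal J=\{\alpha\mid m_\alpha\geq\ep N\}$.

The linear functional $w(\gamma)=\sum_{s,j}\lambda^s_j\gamma_{s,j}$ vanishes on $\delta$, because each $a_s$ has trace zero. Since $\delta$ is a nonzero element of $C_{\mathcal J}$, there is $\alpha\in\mathcal J$ with $w(\gamma_\alpha)\leq 0$. Fix this $\alpha$.

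For nonzero $z\in\C^{m_\alpha}$, the subspace $V_z=V_\alpha\otimes z\subset\C^N$ has type $\gamma_\alpha$ with respect to the chains $V_z\cap F^s_j$. Let $P_z$ be the orthogonal projection onto $V_z$. A unit vector $v\in F^s_j$ satisfies $\langle v,a_sv\rangle\leq\lambda^s_j$. Computing in an orthonormal basis of $V_z$ adapted to the $s$th chain, we get
\[ \tr(P_za_s)\leq\sum_j\lambda^s_j(\gamma_\alpha)_{s,j}. \]
Summing over $s$ gives $\tr(P_zh)\leq w(\gamma_\alpha)\leq 0$. So $h$ is not positive definite on any of the $V_z$.

Finally, let $G$ be a subspace of codimension $\nu(h)$ on which $h$ is positive definite. The condition $V_\alpha\otimes z\subset G$ consists of at most $n\nu(h)$ linear equations on $z$, and we have just shown that these have no nonzero solution. Hence $n\nu(h)\geq m_\alpha\geq\ep N$, and we may take $\kappa=\ep/n$.
\end{proof}

Theorem \ref{dynkin} follows immediately from Proposition \ref{linear} and Corollary \ref{criterion}.

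\section{Subsystems with no mutually maximally entangled state}\label{seccounter}

Throughout this section we assume that $K\geq 2$ and $rK>2K+2$. This is the hypothesis of Theorem \ref{main}(ii), and it implies that $r\geq 3$.

\subsection{Tuples of Hermitian matrices with sum zero}

Call a tuple of Hermitian matrices \emph{irreducible} if only scalars commute with all of its members. Equivalently, its members have no common invariant subspace other than zero and the whole space. Call two tuples \emph{equivalent} if they are simultaneously unitarily conjugate. We will use the following observation twice.

\begin{lemma}\label{commutant}
Let $\beta_1,\ldots,\beta_r$ be Hermitian matrices. A Hermitian matrix $B$ can be written as $\sum_si[S_s,\beta_s]$ with the $S_s$ Hermitian if and only if $\tr(BZ)=0$ for every Hermitian $Z$ which commutes with all of the $\beta_s$.
\end{lemma}

\begin{proof}
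We have $\tr\big(Z\sum_si[S_s,\beta_s]\big)=\sum_s\tr\big(S_s\,i[\beta_s,Z]\big)$. So the orthogonal complement of the space of such sums consists precisely of the Hermitian $Z$ which commute with every $\beta_s$.
\end{proof}

Fix an irreducible tuple $b=(b_1,\ldots,b_r)$ of traceless Hermitian $K\times K$ matrices, each with simple spectrum, such that $\sum_sb_s=0$. Since $r\geq 3$, such a tuple is obtained by choosing $b_2,\ldots,b_r$ generically and putting $b_1=-\sum_{s\geq 2}b_s$. Note that $b_2,\ldots,b_r$ have no common eigenvector, since it would also be an eigenvector of $b_1$.

\begin{lemma}\label{moduli}
For every $d\geq 1$ and $\eta>0$ there are unitary $K\times K$ matrices $u_{s,k}$, for $1\leq s\leq r$ and $1\leq k\leq d$, such that $\|u_{s,k}-1\|<\eta$ and the $d$ tuples
\[ \big(u_{1,k}b_1u_{1,k}^*,\ldots,u_{r,k}b_ru_{r,k}^*\big)\qquad(1\leq k\leq d) \]
have sum zero, are irreducible, and are pairwise inequivalent.
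\end{lemma}

\begin{proof}
Let $\mathcal O_s$ be the unitary conjugacy class of $b_s$, which has dimension $K^2-K$. Consider the addition map from $\mathcal O_1\times\cdots\times\mathcal O_r$ to the traceless Hermitian matrices. By Lemma \ref{commutant} and irreducibility, it is a submersion at $b$. So near $b$ its zero set is a manifold of dimension $r(K^2-K)-(K^2-1)$.

Each equivalence class is a compact submanifold of dimension at most $K^2-1$, and
\[ r(K^2-K)-2(K^2-1)=(K-1)(rK-2K-2)>0. \]
Hence every neighborhood of $b$ in the zero set meets infinitely many equivalence classes. Irreducibility is an open condition, and the maps $U(K)\to\mathcal O_s$ given by $u\mapsto ub_su^*$ are open. So in a small enough neighborhood every tuple is irreducible and has the required form.
\end{proof}

\subsection{The construction}

\begin{prop}\label{counter}
For every $d\geq 1$ there are $r$ subsystems of dimension $K$ of $\C^K\otimes\C^d$ which admit no mutually maximally entangled state.
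\end{prop}

\begin{proof}
Let $E_1,\ldots,E_d$ be the projections onto the coordinate axes of $\C^d$, and let $w=d^{-1/2}(1,\ldots,1)\in\C^d$. Put
\[ P=1\otimes ww^*,\qquad B=1-dP. \]
Let $v_1=1$, and for $s\geq 2$ let $v_s$ be a unitary $K\times K$ matrix with simple spectrum which commutes with $b_s$. Thus every eigenvector of $v_s$ is an eigenvector of $b_s$ when $s\geq 2$. The matrices
\[ V_s=v_s\otimes ww^*+1\otimes(1-ww^*) \]
are unitary, and $V_s$ commutes with $b_s\otimes 1$. None of these objects depends on the parameters $\eta$ and $\ep$ introduced below.

Given $\eta>0$, take $u_{s,k}$ as in Lemma \ref{moduli} and define
\[ U_s=\sum_ku_{s,k}\otimes E_k,\qquad\beta_s=U_s(b_s\otimes 1)U_s^*. \]
Then $\|U_s-1\|<\eta$ and $\sum_s\beta_s=0$. The tuple $(\beta_1,\ldots,\beta_r)$ is a direct sum of $d$ pairwise inequivalent irreducible tuples. By Schur's lemma its commutant is spanned by the matrices $1\otimes E_k$. For each $k$ we have
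\[ \tr\big(B(1\otimes E_k)\big)=K-d\cdot\frac Kd=0. \]
So Lemma \ref{commutant} provides Hermitian matrices $S_s$, depending on $\eta$, such that
\[ B=\sum_si[S_s,\beta_s]. \]

For $\ep\geq 0$ define $*$-homomorphisms $\pi_s^{\eta,\ep}\colon M_K(\C)\to M_{Kd}(\C)$ by
\[ \pi_s^{\eta,\ep}(x)=e^{i\ep S_s}U_sV_s(x\otimes 1)V_s^*U_s^*e^{-i\ep S_s}. \]
Their images $\A_s^{\eta,\ep}$ are subsystems of dimension $K$. We will show that for some $\eta,\ep>0$ these admit no mutually maximally entangled state. Suppose to the contrary that they admit one, $\psi^{\eta,\ep}$, for all $\eta,\ep>0$.

First fix $\eta$. Since $V_s$ commutes with $b_s\otimes 1$,
\[ \sum_s\pi_s^{\eta,\ep}(b_s)=\sum_se^{i\ep S_s}\beta_se^{-i\ep S_s}=\ep B+O(\ep^2). \]
Each $b_s$ is traceless, so the left-hand side has expectation zero in the state $\psi^{\eta,\ep}$. Divide by $\ep$ and pass to a convergent subsequence as $\ep\to 0$. We obtain a unit vector $\psi^\eta$ which is maximally entangled for every $\A_s^{\eta,0}$ and which satisfies $\langle\psi^\eta,B\psi^\eta\rangle=0$, that is, $\|P\psi^\eta\|^2=1/d$.

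Now pass to a convergent subsequence as $\eta\to 0$. Since $U_s\to 1$, we obtain a unit vector $\psi$ such that $\|P\psi\|^2=1/d$ and
\begin{equation}\label{limit}
\langle V_s^*\psi,(x\otimes 1)V_s^*\psi\rangle=0
\end{equation}
for all $s$ and all traceless Hermitian $x$. Write $\psi=\xi\otimes w+\psi'$ with $\psi'\in\C^K\otimes w^\perp$. Then $\|\xi\|^2=1/d$, so $\xi\neq 0$. We have $V_s^*\psi=v_s^*\xi\otimes w+\psi'$, so (\ref{limit}) reads
\[ \langle v_s^*\xi,xv_s^*\xi\rangle=-\langle\psi',(x\otimes 1)\psi'\rangle. \]
The right-hand side does not depend on $s$. Comparing with $s=1$ gives
\[ \langle v_s^*\xi,xv_s^*\xi\rangle=\langle\xi,x\xi\rangle \]
for all traceless Hermitian $x$, and this identity also holds for $x=1$. Hence $v_s^*\xi\xi^*v_s=\xi\xi^*$, which means that $\xi$ is an eigenvector of $v_s$. Therefore $\xi$ is a common eigenvector of $b_2,\ldots,b_r$, contrary to the choice of $b$.
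\end{proof}

Together with Propositions \ref{twoprop} and \ref{qubits}, this completes the proof of Theorem \ref{main}.

\begin{remark}
By compactness of the unit sphere, having no mutually maximally entangled state is an open condition on a tuple of subsystems. So in the cases of Theorem \ref{main}(ii) existence fails on a set of positive measure for every $d$, even though the number of equations is independent of $d$.
\end{remark}

\end{document}
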